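\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the union theorem for integer vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
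\maketitle

\begin{abstract}
Let $n\ge r\ge2$ and $s\ge1$ be integers. A family $\cA\subset\N^n$ is called $r$-wise $s$-union if the coordinatewise maximum of any $r$ of its members has coordinate sum at most $s$. For $0$--$1$ vectors and $r=2$ the maximum of $|\cA|$ is given by Katona's theorem. For vectors of non-negative integers a formula was conjectured by Frankl, Shinohara and Tokushige.

We disprove this conjecture and find, for $r=2$, the order of $s$ at which it breaks down: it is true for $s<n$ and false for all $n\ge5$, $s\ge Cn$, where $C$ is an absolute constant. For every $r$ we prove it when $n\ge 2^{r+2}\lfloor s/r\rfloor>0$. We also determine the maximum asymptotically for all fixed $n$ and $r$.
\end{abstract}

\section{Introduction}

In what follows $n,r,s$ are positive integers with $n\ge r\ge2$, and $u=n-r+1$. We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. For a non-negative vector $x$ and $I\subset[n]$ put $x(I)=\sum_{i\in I}x_i$ and $|x|=x([n])$. The characteristic vector of $I$ is $\one_I$, the unit vectors are $e_i$, and $y_+=\max\{y,0\}$.

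Let $x\vee y$ be the coordinatewise maximum. A set $\cA$ of non-negative vectors is \emph{$r$-wise $s$-union} if $|x^1\vee\dots\vee x^r|\le s$ for all $x^1,\dots,x^r\in\cA$. Let $w(n,r,s)$ be the largest size of such a family in $\N^n$. The model for this problem is the following classical result.

\begin{theorem}[Katona \cite{Ka}]
Let $n>s=2d+p$, where $p\in\{0,1\}$. If $\mathcal F\subset2^{[n]}$ satisfies $|F\cup F'|\le s$ for all $F,F'\in\mathcal F$, then
$|\mathcal F|\le\bigl|\{F\subset[n]:|F\setminus[p]|\le d\}\bigr|$.
\end{theorem}

Frankl and Tokushige \cite{FT} proposed extending this to integer vectors. The natural candidates are the following.

\begin{definition}
For $a\in\N^n$ and $d\in\N$ with $|a|+rd=s$ let
$$
\cK(a,d)=\{x\in\N^n: x(I)\le a(I)+d\ \text{ whenever }\ 1\le|I|\le u\}.
$$
Call $a$ \emph{balanced} if its entries differ by at most one. Let $k(n,r,s)$ be the maximum of $|\cK(a,d)|$ over all such pairs with $a$ balanced.
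\end{definition}

These families are $r$-wise $s$-union (Lemma \ref{lem:part}). In \cite{FST}, $\cK(a,d)$ appears as the union over $i\in\N$ of the families $\{x:\sum_l(x_l-a_l-i)_+\le d-ui\}$. The descriptions agree, because $\min_{i\in\N}\bigl(ui+\sum_l(y_l-i)_+\bigr)$ is the sum of the $u$ largest numbers $(y_l)_+$ for every $y\in\mathbb Z^n$.

\begin{conjecture}[Frankl--Shinohara--Tokushige \cite{FST}]\label{conj}
$w(n,r,s)=k(n,r,s)$.
\end{conjecture}

The conjecture was proved in \cite{FST} for $n=r+1$ and for $n>n_0(r,s)$. For $r=2$ these cases go back to \cite{FT}. It comes with a uniqueness statement, which we do not consider. Our main result answers the conjecture in the negative.

\begin{theorem}\label{th:false}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:false}
w(n,2,s)>k(n,2,s)\quad\text{ for all }\ n\ge5,\ s\ge Cn.
\end{equation}
For $n\ge22$ one can take $C=100$.
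\end{theorem}

The condition on $s$ has the right order of magnitude. To state this, define for $0\le t\le n$
$$
E_t(x)=|x|-|\supp x\cap[t]|,
$$
where $\supp x=\{i:x_i>0\}$. Writing $s=rd+p$ with $0\le p<r$, set
$$
\cK_0=\{x\in\N^n:E_p(x)\le d\}.
$$
For $d<u$ this is $\cK(\one_{[p]},d)$. If $p=0$ then $|\cK_0|=\binom{n+d}{d}$. It turns out that Katona's theorem carries over to integer vectors in its full range.

\begin{theorem}\label{th:two}
If $n>s$ then $w(n,2,s)=k(n,2,s)=|\cK_0|$.
\end{theorem}

For general $r$ we obtain a linear range as well.

\begin{theorem}\label{th:r}
If $d=\lfloor s/r\rfloor\ge1$ and $n\ge2^{r+2}d$, then $w(n,r,s)=k(n,r,s)=|\cK_0|$.
\end{theorem}

As far as we know, no linear range was known for any $r$. In both theorems the range where $\cK_0$ is extremal is best possible up to an absolute constant factor.

\begin{example}
Let $s=rd$ and consider the $r$-wise $s$-union family $\{x:E_r(x)\le d-1\}$. It misses $\binom{n-r+d-1}{d}$ members of $\cK_0$. It has at least $(2^r-r-1)\binom{n-r+d-1}{d-1}$ members outside $\cK_0$, namely those with $E_r(x)=d-1$ and $|\supp x\cap[r]|\ge2$. So it is larger than $\cK_0$ for $n<(2^r-r-1)d+r$. For $r=2$ the second count is exactly $\binom{n+d-2}{d-1}$, and the family is larger than $\cK_0$ as soon as $s\ge(\sqrt5-1)n$.
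\end{example}

The proofs of Theorems \ref{th:two} and \ref{th:r} share some ideas with the work of Frankl and Katona \cite{FK} on shadows of $t$-intersecting families, which builds on Frankl's random walk method \cite{F78}. They cut every member of a shifted family into a head on an initial segment and a tail, count the resulting classes separately, and call the length needed for the heads the width. They also show that one extreme member forces the others to meet a stronger condition. For us $E_t(x)$ is the size of the tail. We prove Theorem \ref{th:two} by lowering the width, and Theorem \ref{th:r} by using an extreme member.

The paper has five further sections. Section \ref{sec:pre} adapts shifting to vectors. Theorems \ref{th:two} and \ref{th:r} are proved in Sections \ref{sec:two} and \ref{sec:r}, and Section \ref{sec:false} gives Theorem \ref{th:false} for $n\ge22$. In Section \ref{sec:gen} we find the asymptotic value of $w(n,r,s)$ for all fixed $n,r$ (Theorem \ref{th:gen}). It exceeds the conjectured value by a constant factor whenever $r=2$ and $n\ge5$, and this completes the proof of Theorem \ref{th:false}.

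\section{Preliminaries}\label{sec:pre}

We start with a way of producing union families.

\begin{lemma}\label{lem:part}
Suppose that $f(I_1)+\dots+f(I_r)\le s$ for every partition of $[n]$ into $r$ non-empty parts. Then
$$
P_f=\{x\in\mathbb R_{\ge0}^n:x(I)\le f(I)\ \text{ whenever }\ 1\le|I|\le u\}
$$
is $r$-wise $s$-union.
\end{lemma}

\begin{proof}
Given $x^1,\dots,x^r\in P_f$, assign each coordinate to a vector that is largest there. Refine the resulting partition to one with exactly $r$ non-empty parts $I_1,\dots,I_r$. Each part has at most $u$ elements and contributes at most $f(I_i)$ to $|x^1\vee\dots\vee x^r|$.
\end{proof}

\begin{definition}
A family $\cA\subset\N^n$ is \emph{shifted} if it is closed under decreasing coordinates, and $x+e_i-e_j\in\cA$ whenever $x\in\cA$, $x_i=0$ and either $x_j\ge2$, or $x_j=1$ and $i<j$.
\end{definition}

The operation in the next proof is of the kind used for multisets by F\"uredi, Gerbner and Vizer \cite{FGV}.

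\begin{proposition}\label{prop:shift}
There is a shifted $r$-wise $s$-union family of size $w(n,r,s)$.
\end{proposition}

\begin{proof}
Put $\Phi(x)=\sum_l(nx_l^2+lx_l)$. Among the largest $r$-wise $s$-union families choose $\cA$ with $\sum_{x\in\cA}\Phi(x)$ minimal. By maximality it is closed under decreasing coordinates.

Fix $i<j$. A \emph{line} consists of the vectors with a given value $c=x_i+x_j$ and given values of the other coordinates. If $\cA$ has $m\ge1$ points on a line, put $\sigma=c+m-1$ and replace them by the $m$ points with $x_i\le\lceil\sigma/2\rceil$ and $x_j\le\lfloor\sigma/2\rfloor$. On the line, $\Phi$ is a quadratic function of $x_i$ with minimum in $(c/2,\,c/2+1/4)$. Hence its values are distinct, and the new points have the $m$ smallest ones.

Do this on all lines, and take new vectors $y^1,\dots,y^r$. We claim that there are old vectors on the same lines whose maxima in coordinates $i$ and $j$ have at least the same sum. This is clear if a single $y^l$ attains both maxima. Otherwise let $y^1$ and $y^2$ attain them. Then
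$$
y^1_i+y^2_j\le\lceil\sigma_1/2\rceil+\lfloor\sigma_2/2\rfloor\le\lceil(\sigma_1+\sigma_2)/2\rceil .
$$
On the line of $y^l$, the largest old $i$'th coordinate and the largest old $j$'th coordinate add up to at least $\sigma_l$. So one of the two ways of taking coordinate $i$ from one line and coordinate $j$ from the other gives at least $\lceil(\sigma_1+\sigma_2)/2\rceil$, as claimed.

Thus the new family is $r$-wise $s$-union, and by the choice of $\cA$ it equals $\cA$. The moves in the definition of a shifted family stay on a line and decrease $\Phi$. Therefore they do not lead out of $\cA$.
\end{proof}

For the rest of this section $n>s$ and $\cA$ is shifted and $r$-wise $s$-union. Note that
\begin{equation}\label{eq:lip}
E_{t'}(x)\le E_t(x)\le E_{t'}(x)+t'-t\quad\text{ for }\ t\le t'.
\end{equation}

\begin{lemma}\label{lem:dom}
If $x\in\cA$, $S\subset[n]$ and $|S\setminus[t]|\le E_t(x)$ for all $0\le t<n$, then $\one_S\in\cA$.
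\end{lemma}

\begin{proof}
Suppose that $x_j\ge2$. As $|x|<n$, some coordinate is zero; let $i$ be the last one. Replace $x$ by $x+e_i-e_j\in\cA$. For $t<i$ the value $E_t$ is unchanged, and for $t\ge i$ it is at least $n-t$. So the hypothesis persists, and we may assume $x=\one_T$. Now the $h$'th largest element of $S$ is at most the $h$'th largest element of $T$, for all $h\le|S|$. Hence $S$ arises from $T$ by deletions and moves to the left.
\end{proof}

The next lemma is the vector form of Frankl's line-hitting property \cite{F78}, cf.\ \cite[Proposition 2.2]{FK}.

\begin{lemma}\label{lem:walk}
For all $x^1,\dots,x^r\in\cA$ there is a $t$, $0\le t\le s$, with
\begin{equation}\label{eq:walk}
t+E_t(x^1)+\dots+E_t(x^r)\le s.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Distribute $s+1,s,\dots,1$, in this order, among initially empty sets $S_1,\dots,S_r$. When $t+1$ is to be placed, we have $\sum_i|S_i|=s-t<\sum_iE_t(x^i)$. So we can put it into a set with $|S_i|<E_t(x^i)$. By \eqref{eq:lip} the final sets satisfy $|S_i\setminus[t]|\le E_t(x^i)$ for all $t$. Thus $\one_{S_i}\in\cA$ for every $i$, although $|S_1\cup\dots\cup S_r|=s+1$.
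\end{proof}

\section{The proof of Theorem \ref{th:two}}\label{sec:two}

Let $r=2$ and $n>s$. We describe a family by recording how large a tail each head may have.

\begin{definition}
A \emph{profile of width $\tau$} is a function $\alpha:2^{[\tau]}\to\{-1,0,1,\dots\}$ such that
\begin{equation}\label{eq:prof}
\alpha(H)+\alpha(H')+|H\cup H'|\le s\quad\text{ whenever }\ \alpha(H),\alpha(H')\ge0.
\end{equation}
Its family is $\cA(\alpha)=\{x\in\N^n:E_\tau(x)\le\alpha(\supp x\cap[\tau])\}$. We call $\supp x\cap[\tau]$ the \emph{head} of $x$.
\end{definition}

The vectors with head $H$ and $E_\tau(x)=e$ correspond to the ways of distributing $e$ units among $n-\tau+|H|$ coordinates.

Let $\cA$ be a shifted family of size $w(n,2,s)$. Let $\alpha(H)$ be the largest $E_n(x)$ over $x\in\cA$ with support $H$, and $-1$ if there is no such $x$. If $x,y$ have supports $H,H'$, then for every $t$
$$
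|H\cup H'|+E_n(x)+E_n(y)\le t+E_t(x)+E_t(y).
$$
By Lemma \ref{lem:walk}, $\alpha$ is a profile of width $n$, and clearly $\cA\subset\cA(\alpha)$.

A profile of width $1$ has $2\alpha(\emptyset)\le s$ and $2\alpha(\{1\})\le s-1$, so its family lies in $\cK_0$. Hence the theorem follows from the next lemma. Comparing two modifications of the boundary of a family, as we do in its proof, is an idea of Ahlswede and Khachatrian \cite{AK1,AK2}. For a recent application to another problem with several layers see \cite{GW}.

\begin{lemma}
Let $2\le\tau\le n$. For every profile $\alpha$ of width $\tau$ there is a profile $\alpha'$ of width $\tau-1$ with $|\cA(\alpha')|\ge|\cA(\alpha)|$.
\end{lemma}

\begin{proof}
Write $H+l$ for $H\cup\{l\}$. We may assume that $\alpha$ maximizes $|\cA(\alpha)|$, subject to this maximizes $\sum_H\alpha(H)$, and subject to both minimizes $\sum_H\alpha(H)\sum_{l\in H}l$. Then
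\begin{align}
\alpha(H)-1\le\alpha(H+l)\le\alpha(H)&\quad\text{ for }\ l\in[\tau]\setminus H,\label{eq:mono}\\
\alpha(H+l)\ge\alpha(H+\tau)&\quad\text{ for }\ H\subset[\tau-1],\ l\in[\tau-1]\setminus H.\label{eq:sh}
\end{align}
Indeed, if \eqref{eq:mono} fails, we can raise $\alpha(H+l)$ to $\alpha(H)-1$, or $\alpha(H)$ to $\alpha(H+l)$, without violating \eqref{eq:prof}.

For \eqref{eq:sh} fix $l$ and, for all $H$ simultaneously, give the larger of the two values to $H+l$ and the smaller to $H+\tau$. The result is again a profile. The only pairs that need checking are $(H+l,H'+\tau)$, since in the other cases the two values come from an old pair with at least as large a union. For such a pair, take the old set that supplied the value of $H+l$, and add the other one of $l,\tau$ to $H'$. This old pair has a union of the same size and at least the same values. The operation preserves the first two quantities, and it decreases the third unless \eqref{eq:sh} holds.

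Call $H\subset[\tau-1]$ \emph{critical} if $\alpha(H+\tau)=\alpha(H)\ge0$. For a collection $\cP$ of critical sets define $\alpha'$ on $2^{[\tau-1]}$ by
$$
\alpha'(H)=\alpha(H)+1\ \text{ for }H\in\cP,\qquad\alpha'(H)=\alpha(H)\ \text{ otherwise}.
$$
In $\cA(\alpha')$ the head $H$ permits $E_\tau\le\alpha'(H)$, and the head $H+\tau$ permits $E_\tau\le\alpha'(H)-1$. By \eqref{eq:mono} nothing changes when $H$ is not critical. For a critical $H$ put $e=\alpha(H)$ and $q=n-\tau+|H|$. If $H\in\cP$ we gain $g(H)$ vectors, and if $H\notin\cP$ we lose $\ell(H)$ vectors, where
$$
g(H)=\binom{q+e}{e+1},\qquad\ell(H)=\binom{q+e}{e}.
$$

Let $H$ be critical and $H'\subset[\tau-1]$ with $\alpha(H')\ge0$. Applying \eqref{eq:prof} to $H+\tau$ and $H'$ gives $\alpha(H)+\alpha(H')+|H\cup H'|\le s-1$. Say that two critical sets, possibly equal, are in \emph{conflict} if equality holds here. Then $\alpha'$ is a profile provided that $\cP$ contains no conflict. Every conflict satisfies
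\begin{equation}\label{eq:conf}
H\cup H'=[\tau-1]\quad\text{ and }\quad\alpha(H)+\alpha(H')=s-\tau.
\end{equation}
For if $l\in[\tau-1]\setminus(H\cup H')$, then by \eqref{eq:sh} the pair $H+l$, $H'+\tau$ violates \eqref{eq:prof}.

Put $m=(s-\tau)/2$. Let $\cC_0$ consist of the critical sets with $\alpha(H)>s-\tau$; they are in no conflict. Divide the other critical sets into $\cC_-$, $\cM$, $\cC_+$ according as $\alpha(H)$ is less than, equal to, or greater than $m$. Let
$$
\cQ=\{H\in\cM:1\notin H,\ H+1\in\cM\}.
$$
Remove from $\cM$ all $H$ and $H+1$ with $H\in\cQ$. Of the remaining sets, those avoiding $1$ form $\cM_0$ and those containing $1$ form $\cM_1$.

\begin{claim}
Neither $\cP_0=\cC_0\cup\cC_-\cup\cQ\cup\cM_0$ nor $\cP_1=\cC_0\cup\cC_+\cup\cQ\cup\cM_1$ contains a conflict.
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{eq:conf} such a conflict would lie within $\cM$, and one of its sets would contain $1$. This settles $\cP_0$. Suppose that $H\in\cM_1$ is in conflict with $H'\in\cQ\cup\cM_1$. Put $G=H\setminus\{1\}$ and $H''=H'\cup\{1\}$. Then $G\notin\cM$ and $H''\in\cM$. By \eqref{eq:mono},
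$$
\alpha(G)\ge\alpha(G+\tau)\ge\alpha(H+\tau)=m,
$$
so $G\notin\cM$ forces $\alpha(G)\ge m+1$. But $\alpha(H''+\tau)=m$ and $G\cup(H''+\tau)=[\tau]$, which contradicts \eqref{eq:prof}.
\end{proof}

The changes in size caused by $\cP_0$ and by $\cP_1$ add up to
$$
2\sum_{H\in\cC_0}g(H)+\sum_{H\in\cC_-\cup\cC_+\cup\cM_0\cup\cM_1}\bigl(g(H)-\ell(H)\bigr)+2\sum_{H\in\cQ}\bigl(g(H)-\ell(H+1)\bigr).
$$
We have $q\ge n-\tau\ge s-\tau+1$. In the second sum this gives $g(H)/\ell(H)=q/(e+1)\ge1$. In the third it gives $q\ge2m+1$, whence $q(q-m)\ge(m+1)^2$ and
$$
\frac{g(H)}{\ell(H+1)}=\frac{q(q+1)}{(m+1)(q+m+1)}\ge1.
$$
So the total is non-negative, and one of $\cP_0,\cP_1$ yields the required profile.
\end{proof}

\section{The proof of Theorem \ref{th:r}}\label{sec:r}

Let $s=rd+p$, $0\le p<r$, $d\ge1$ and $n\ge2^{r+2}d$. In particular $n>s+d$. Let $\cA$ be shifted and $r$-wise $s$-union. We show that $|\cA\setminus\cK_0|\le|\cK_0\setminus\cA|$.

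For $1\le j\le d$ define
$$
Y_j=\{p\}\cup\{p+j+r,\ p+j+2r,\ \dots,\ p+j+dr\},
$$
omitting $\{p\}$ if $p=0$. Let $j$ be the largest index with $\one_{Y_j}\in\cA$, and let $j=0$ if there is none. This extreme member plays the role of the set $E$ in \cite[Proposition 3.1]{FK}. Similar choices are made in \cite{F78} and \cite{FW}.

\begin{proposition}\label{prop:ext}
For every $x\in\cA\setminus\cK_0$ there is an $h\ge1$ with
$$
E_{p+j+rh}(x)\le d-j-h.
$$
\end{proposition}

\begin{proof}
We have $E_t(x)\ge d+1$ for $t\le p$, and $r(d+1)>s$.

If $j=0$, apply Lemma \ref{lem:walk} to $r$ copies of $x$. This gives $t+rE_t(x)\le s$, where necessarily $t>p$. With $h=\lceil(t-p)/r\rceil$ we get $E_{p+rh}(x)\le E_t(x)\le d-h$.

If $j\ge1$, apply the lemma to $x$ and $r-1$ copies of $y=\one_{Y_j}$. Since $E_t(y)=d+1$ for $t<p$, the resulting $t$ satisfies $p\le t\le s$. Put $h=\lfloor(t-p-j)/r\rfloor_+$. Then $E_t(y)=d-h$, and \eqref{eq:walk} reads
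$$
E_t(x)+t-p\le d+(r-1)h.
$$
If $h=0$, then \eqref{eq:lip} gives $E_p(x)\le d$, which is false. So $h\ge1$ and $t\ge p+j+rh$, and \eqref{eq:lip} gives the assertion.
\end{proof}

If $j=d$, it follows that $\cA\subset\cK_0$. Assume $j<d$, so that $\one_{Y_{j+1}}\notin\cA$.

Choosing the head and the tail separately, we see that at most $2^t\binom{n+e}{e}$ vectors satisfy $E_t(x)\le e$. Also $\binom{n+e}{e}\le(d/n)^{d-e}\binom{n+d}{d}$ for $0\le e\le d$. Hence Proposition \ref{prop:ext} yields
\begin{equation}\label{eq:over}
|\cA\setminus\cK_0|\le2^p\binom{n+d}{d}\Bigl(\frac{2d}{n}\Bigr)^j\sum_{h\ge1}\Bigl(\frac{2^rd}{n}\Bigr)^h\le\frac{2^p}{3}\binom{n+d}{d}\Bigl(\frac{2d}{n}\Bigr)^j.
\end{equation}

Next we find many members of $\cK_0\setminus\cA$. Put $M=n-p-j-1$. Consider the vectors $y$ with the following three properties. The first $p$ coordinates are $0$ or $1$, and $y_p=1$ if $p\ge1$. The next $j+1$ coordinates are zero. The last $M$ coordinates form a vector $z$ with
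\begin{equation}\label{eq:ballot}
|z|=d\quad\text{ and }\quad z_1+\dots+z_t\le t/r\ \text{ for }\ 1\le t\le M.
\end{equation}
Such a $y$ lies in $\cK_0$ and satisfies $E_t(y)\ge|Y_{j+1}\setminus[t]|$ for all $t$. By Lemma \ref{lem:dom} it is not in $\cA$.

The cycle lemma \cite{DM} states that a sequence of integers, each at most $1$ and with sum $b>0$, has exactly $b$ cyclic shifts whose partial sums are all positive. Apply it to the numbers $1-rz_t$. It shows that a proportion at least $1-rd/M$ of the $\binom{M+d-1}{d}$ vectors $z\in\N^M$ with $|z|=d$ satisfy \eqref{eq:ballot}.

Put $\varepsilon=d/M$. Since $p+j+1\le r-1+d\le rd$, we have $\varepsilon\le1/(2^{r+2}-r)$. Moreover
$$
\binom{M+d-1}{d}\Big/\binom{n+d}{d}=\prod_{i=M}^n\frac{i}{i+d}\ge(1+\varepsilon)^{-(r+1+j)}.
$$
Consequently
\begin{equation}\label{eq:miss}
|\cK_0\setminus\cA|\ge2^{p-1}\binom{n+d}{d}(1-r\varepsilon)\bigl(1-(r+1)\varepsilon\bigr)(1+\varepsilon)^{-j}.
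\end{equation}
The product $(1-r\varepsilon)(1-(r+1)\varepsilon)$ is at least $\frac{12}{14}\cdot\frac{11}{14}>\frac23$ for $r=2$, and at least $1-\frac7{29}>\frac23$ for $r\ge3$. As $(1+\varepsilon)^{-1}>2d/n$, the bound \eqref{eq:miss} exceeds \eqref{eq:over}. \hfill$\square$

\section{The proof of Theorem \ref{th:false} for $n\ge22$}\label{sec:false}

Let $r=2$, $n\ge22$, $s\ge100n$ and $M=n-2$. Suppose that $a$ is balanced and that $\cK=\cK(a,d)$ has $w(n,2,s)$ members. We may assume that $a_1=c$ is the largest entry of $a$. The family $\cK$ is defined by the bounds $x(I)\le a(I)+d$ for all non-empty $I\ne[n]$.

We modify $\cK$ in two ways. The first shows that $d$ is small compared with $nc$, and the second then produces a larger family.

\begin{claim}\label{cl:d}
$c\ge50$ and $d+1\le\frac49Mc$.
\end{claim}

\begin{proof}
Suppose first that $d\ge M$. Lower the bound for $\{1\}$ by one, and raise the bound for $[n]\setminus\{1\}$ by one. By Lemma \ref{lem:part} the new family is $2$-wise $s$-union.

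A lost vector has $x_1=c+d$, and therefore $x_l\le a_l$ for all $l>1$. So at most $(c+1)^{n-1}$ vectors are lost. On the other hand, we gain every $x$ with
$$
x_1\le c,\qquad x_l>a_l\ \text{ for all }l>1,\qquad\sum_{l>1}(x_l-a_l)=d+1.
$$
Indeed, every proper subset of $[n]$ other than $[n]\setminus\{1\}$ omits some $l>1$. There are $(c+1)\binom dM$ such vectors. Maximality of $\cK$ gives $\binom dM\le(c+1)^M$.

We have $M!\le(0.416M)^M$ for $M\ge20$. This is checked directly for $M=20$, and it follows by induction because $0.416(1+1/M)^M>1$. Using $(d-M+1)^M\le M!\binom dM$ we get
\begin{equation}\label{eq:d}
d+1\le M\bigl(1+0.416(c+1)\bigr),
\end{equation}
which also holds for $d<M$. If $c\le49$, then $s=|a|+2d<49n+44n$, contrary to our assumption. For $c\ge50$ the right side of \eqref{eq:d} is at most $\frac49Mc$.
\end{proof}

Now let $\cK'=\cK(a-e_1-e_2,\,d+1)$, which is again $2$-wise $s$-union. We count the gained and lost vectors according to the set of coordinates in $R=\{3,\dots,n\}$ where $x_l>a_l$. For $0\le j\le M$ put
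$$
v_j=\sum_{J\subset R,\ |J|=j}\ \prod_{l\in R\setminus J}(a_l+1).
$$
Double counting the pairs $J\subset J'$ with $|J'|=j+1$ gives
\begin{equation}\label{eq:lym}
(M-j)v_j\le(c+1)(j+1)v_{j+1}.
\end{equation}

Every $x$ with $x_1<a_1$, $x_2<a_2$ and $\sum_{l\in R}(x_l-a_l)_+=d+1$ belongs to $\cK'\setminus\cK$. Thus
$$
|\cK'\setminus\cK|\ge G:=\sum_{j=1}^MG_j,\qquad G_j=a_1a_2v_j\binom d{j-1}.
$$
Note that $G>0$, and put $G_0=0$.

If $x\in\cK\setminus\cK'$, then $x(I)=a(I)+d$ for some $I\ne[n]$ containing $1$ and $2$. The bounds for the sets $I\setminus\{l\}$ show that $x_l\ge a_l$ on $I$. There are two cases.

If $x_l\le a_l$ outside $I$, then $x_1\ge a_1$, $x_2\ge a_2$, $\sum_l(x_l-a_l)_+=d$, and $x_l>a_l$ for fewer than $M$ elements $l\in R$. The number of these vectors is at most
$$
L:=\sum_{j=0}^{M-1}L_j,\qquad L_j=v_j\binom{d+1}{j+1}.
$$

Otherwise $x_l>a_l$ for some $l\notin I$. This forces $I=[n]\setminus\{l\}$, and the bounds for the other $(n-1)$-sets give $x_i-a_i\ge x_l-a_l\ge1$ for all $i\in I$. The number of these vectors is at most
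$$
L^*:=M\binom{d-1}{n-2}\frac d{n-1}=M\binom d{M+1}.
$$

Put $\beta=4/9$ and $\theta=j/(\beta M)$. We use $a_1a_2\ge c(c-1)$, Claim \ref{cl:d} and \eqref{eq:lym}. For $0\le j<M$ they give
\begin{align*}
G_{j+1}&\ge\frac{c(c-1)(M-j)}{(c+1)(d+1)}L_j\ge\frac{49}{51}\Bigl(\frac1\beta-\theta\Bigr)L_j,\\
G_j&\ge\frac{c(c-1)j^2}{(d+1)^2}L_j\ge\frac{49}{51}\,\theta^2L_j.
\end{align*}
Since $\theta^2-2\theta\ge-1$,
$$
G\ge\sum_{j=0}^{M-1}\frac{2G_{j+1}+G_j}{3}\ge\frac{49}{51}\cdot\frac{2/\beta-1}{3}\,L\ge1.12\,L.
$$
Finally $v_{M-1}\ge Mc$ and $\binom d{M+1}\le\binom d{M-2}d^3/(M^3-M)$. Hence
$$
L^*\le\frac{d^3}{(M^3-M)c^2(c-1)}\,G_{M-1}\le\beta^3\cdot\frac{400}{399}\cdot\frac{50}{49}\,G<0.09\,G.
$$
As $1/1.12+0.09<1$, we obtain $L+L^*<G$. Thus $|\cK'|>|\cK|$, a contradiction. \hfill$\square$

\section{A general bound}\label{sec:gen}

Let $n\ge r\ge2$ be arbitrary. Call $g=(g_1,\dots,g_u)\in\mathbb R^u_{\ge0}$ \emph{admissible} if $g_{j_1}+\dots+g_{j_r}\le1$ for all positive integers with $j_1+\dots+j_r=n$. Put
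$$
P(g)=\{x\in\mathbb R^n_{\ge0}:x(I)\le g_{|I|}\ \text{ whenever }\ 1\le|I|\le u\}.
$$
Call $g$ \emph{linear} if $g_j=\alpha j+\delta$ with $\alpha,\delta\ge0$ and $n\alpha+r\delta=1$. Let $\gamma(n,r)$ be the maximum of $\vol P(g)$ over admissible $g$, and $\kappa(n,r)$ the maximum over linear $g$.

\begin{theorem}\label{th:gen}
For all $s\ge1$,
\begin{equation}\label{eq:gen}
\gamma(n,r)\,s^n\le w(n,r,s)\le\gamma(n,r)\,(s+n)^n,
\end{equation}
while $k(n,r,s)=(\kappa(n,r)+o(1))s^n$ as $s\to\infty$. Moreover:

{\rm(i)} $\gamma(n,r)=\kappa(n,r)$ for $n\le r+2$;

{\rm(ii)} $\gamma(n,2)>\kappa(n,2)$ for all $n\ge5$.
\end{theorem}

Part (ii) gives \eqref{eq:false} for $5\le n\le21$ and all large $s$, and so completes the proof of Theorem \ref{th:false}. For $r=2$ the conjectured value is therefore asymptotically correct exactly when $n\le4$.

We use two standard facts, see \cite[Chapter 7]{S}. The first is the Brunn--Minkowski inequality: $\vol^{1/n}$ is concave under Minkowski combinations of convex bodies. The second concerns a full-dimensional polytope given by inequalities with distinct outer normals. Its volume is a differentiable function of the right-hand sides. The partial derivative for $x(I)\le f(I)$ is the $(n-1)$-dimensional volume of the corresponding face, projected along one coordinate of $I$.

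\begin{lemma}\label{lem:bm}
A compact $r$-wise $1$-union set $B\subset\mathbb R^n_{\ge0}$ has volume at most $\gamma(n,r)$.
\end{lemma}

\begin{proof}
Let $f(I)=\max_{x\in B}x(I)$. Then $B\subset P_f$, and $f$ satisfies the hypothesis of Lemma \ref{lem:part} with $s=1$. Let $g_j$ be the average of $f$ over the $j$-sets. Averaging over permutations of $[n]$ shows that $g$ is admissible. Also $P(g)$ contains the Minkowski average of the $n!$ permuted copies of $P_f$. Hence $\vol B\le\vol P_f\le\vol P(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
If $\cA\subset\N^n$ is $r$-wise $s$-union, then $\cA+[0,1]^n$ is $r$-wise $(s+n)$-union and has volume $|\cA|$. Lemma \ref{lem:bm} gives the upper bound in \eqref{eq:gen}. For admissible $g$ the lattice points of $sP(g)$ form an $r$-wise $s$-union family. There are at least $\vol(sP(g))$ of them, because rounding down does not lead out of $sP(g)$. This is the lower bound.

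If $a$ is balanced, then $\cK(a,d)+[0,1]^n\subset s'P(g)$ for some linear $g$ and some $s'\le s+2n$. Conversely, given a linear $g$, take $d=\lfloor\delta s\rfloor$. The entries of the corresponding balanced $a$ are at least $\lfloor\alpha s\rfloor$, so $|\cK(a,d)|\ge(\vol P(g)-o(1))s^n$. This proves the formula for $k(n,r,s)$.

(i) Let $g$ be admissible. We may lower $g_1$ to the largest coordinate occurring in $P(g)$, and then $rg_1\le1$ by symmetry. If $g_1\le1/n$, which covers the case $n=r$, then $P(g)$ lies in the cube $[0,1/n]^n$. This cube comes from the linear vector with $\delta=0$. Otherwise put $\alpha=(1-rg_1)/(n-r)\ge0$ and $\delta=g_1-\alpha\ge0$, so that $n\alpha+r\delta=1$. For $n=r+1$ the partition $(2,1,\dots,1)$ gives $g_2\le2\alpha+\delta$. For $n=r+2$ the partitions $(2,2,1,\dots,1)$ and $(3,1,\dots,1)$ give $g_2\le2\alpha+\delta$ and $g_3\le3\alpha+\delta$.

(ii) Suppose that $r=2$, $n\ge5$ and $\vol P(g)=\gamma(n,2)$ for a linear $g$. Let $\sigma_j$ be the projected volume of the face belonging to a $j$-set $I$. We may add a small $\varepsilon$ of either sign to the bound for $I$ and subtract it from the bound for $[n]\setminus I$. By Lemmas \ref{lem:part} and \ref{lem:bm} the volume cannot increase. Hence
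\begin{equation}\label{eq:bal}
\sigma_j=\sigma_{n-j}\quad\text{ for }\ 1\le j\le n-1.
\end{equation}

For $j\le n-2$ the face consists of the points with $x_i\ge\alpha$ on $I$, $\sum_{i\in I}(x_i-\alpha)=\delta$, and $0\le x_i\le\alpha$ outside $I$. For $j=n-1$ the last condition becomes $0\le x_i\le\min_{l\in I}x_l$. Therefore
$$
\sigma_j=\frac{\delta^{j-1}\alpha^{n-j}}{(j-1)!}\ \text{ for }j\le n-2,\qquad\sigma_{n-1}\ge\frac{\delta^{n-2}\alpha}{(n-2)!},
$$
and $\sigma_{n-1}>0$ if and only if $\delta>0$. Thus $\sigma_1=\sigma_{n-1}$ forces $\alpha,\delta>0$. Put $\lambda=\delta/\alpha$. The equation $\sigma_2=\sigma_{n-2}$ says that $\lambda^{n-4}=(n-3)!$. Since
$$
(n-3)!^2=\prod_{j=2}^{n-3}j(n-1-j)\ge\bigl(2(n-3)\bigr)^{n-4},
$$
we have $\lambda^2\ge2(n-3)$. But then
$$
\frac{\sigma_{n-1}}{\sigma_1}\ge\frac{\lambda^{n-2}}{(n-2)!}=\frac{\lambda^2}{n-2}\ge\frac{2(n-3)}{n-2}>1,
$$
contradicting \eqref{eq:bal}.
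\end{proof}

By the Brunn--Minkowski inequality, $(\vol P(g))^{1/n}$ is concave in $g$. So $\gamma(n,r)$ is the value of an explicit convex optimization problem in $u$ variables.

Our counterexamples rest on the rigidity of \eqref{eq:bal}: for $r=2$ every face has a single partner. For $r\ge3$ a set occurs in many partitions, and we know of no counterexample. We end with the questions that this leaves open.

\begin{problem}
Is Conjecture \ref{conj} true for all $r\ge3$? For $r=2$, what is the supremum of the constants $c$ such that it holds for all large $n$ and all $s\le cn$? By Theorems \ref{th:false} and \ref{th:two} this supremum lies between $1$ and $100$.
\end{problem}

\end{document}
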